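\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\ot}{\otimes}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\va}{\varepsilon}
\newcommand{\inv}{^{-1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\GC}{{}^{k\Gamma}\C}

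\begin{document}
\title[Twisted doubles and finite generation of cohomology]{Twisted Drinfeld doubles and the cohomology of an abelian extension of Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group scheme over an algebraically closed field of characteristic $p>0$, and $\omega$ a $3$-cocycle on $G$. We construct a cocommutative Hopf algebra in $\Rep(G)$ and a surjective tensor functor, trivializable on $\Rep(G)$, from its comodule category to the representation category of the twisted Drinfeld double $D^\omega(G)$. From this we deduce the finite generation conjecture of Etingof and Ostrik for all twisted doubles, for all group scheme-theoretical categories, and for all finite dimensional abelian extensions of Hopf algebras. This removes the splitting hypothesis from theorems of Negron and of Andruskiewitsch and Natale. We also prove that, in characteristic $p$, finite generation of cohomology passes from a Hopf algebra to each of its finite dimensional central extensions.
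\end{abstract}

\maketitle

\section*{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$, and $\A$ a finite tensor category over $k$. In \cite{EO}, Etingof and Ostrik conjectured that $\A$ has \emph{finitely generated cohomology}: the algebra $\Ext^*_\A(\one,\one)$ is finitely generated, and $\Ext^*_\A(\one,X)$ is a finitely generated module over it for each object $X$. For representations of a finite group scheme this is the theorem of Friedlander and Suslin \cite{FS}. The basic Hopf algebras that one can assemble from two finite group schemes $F$ and $G$ are the \emph{abelian extensions}
\begin{equation}\label{abext}
k \lra \mO(F) \lra H \lra kG \lra k.
\end{equation}
After work of Friedlander and Negron on Frobenius kernels \cite{FN}, Negron \cite{Negron} proved the conjecture for the Drinfeld double of every finite group scheme. In \cite{AN}, Andruskiewitsch and Natale deduced it for the split extensions \eqref{abext} and for the Hopf algebras Morita equivalent to them, which they call quasi-split.

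By a theorem of Schauenburg \cite{Sch}, a general extension \eqref{abext} is Morita equivalent to a category $\Coh(E,\omega)$ of sheaves on a finite group scheme $E$, with associator given by a $3$-cocycle $\omega$. The categories Morita equivalent to some $\Coh(E,\omega)$ are the \emph{group scheme-theoretical categories} of Gelaki \cite{Gelaki}. The results above cover those for which $\omega$ can be chosen trivial. To our knowledge the conjecture has remained open for general $\omega$, and in particular for general abelian extensions and for the twisted doubles $D^\omega(G)$. We prove it in all these cases.

Our construction resembles the way in which Dello and Zhang \cite{DZ}, building on \cite{ZZ}, treat the center of the representation category $\C$ of a quasitriangular Hopf algebra. They regard it as the category of comodules over the transmutation, which is a Hopf algebra \emph{inside} $\C$, and they describe tensor equivalences trivializable on $\C$ by Galois objects over Hopf algebras in $\C$. Thus $\C$ is held fixed and only the internal Hopf algebra varies. We likewise hold $\C=\Rep(G)$ fixed, with surjective functors in place of equivalences. The algebra $D^\omega(G)$ is a Galois extension of $\mO(G)$, the dual of the transmutation. We show that it splits once the transmutation is replaced by a larger Hopf algebra $k\Gamma$ in the same category $\C$. The result (Theorem \ref{thmcover}) is a surjective tensor functor
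\[
\GC \lra \Rep(D^\omega(G))
\]
trivializable on $\C$. Negron's theorem applies to its source, and finite generation descends along surjective tensor functors. This gives our first main result, Theorem \ref{thmmain}, and its consequence for abelian extensions, Corollary \ref{corabelian}.

It is classical that a cohomology class of a finite group dies on a suitable cover of the group, see \cite{Opolka}. But a cover of $G$ replaces $\C$ by a larger category, and finite generation is not known to pass to tensor subcategories. To keep $\C$ fixed we work instead with a cover of $G\times G$ which splits over the diagonal.

Finally, we consider extensions with a commutative kernel whose quotient need not be cocommutative. It is not known in general whether an extension of two Hopf algebras with finitely generated cohomology has the same property, see \cite{AN}. Our second main result, Theorem \ref{thmcentral}, says that it does whenever the kernel is central. The strategy here is the one that Wilkerson \cite{Wilkerson} used for connected graded cocommutative Hopf algebras. His proof rests on Steenrod operations, and we replace them by a transgression lemma which needs no cocommutativity. It follows, for instance, that the conjecture holds for every finite dimensional Hopf algebra over $k$ which is both local and connected.

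\section{Preliminaries}

Unless stated otherwise, $k$ is algebraically closed of characteristic $p>0$.

\subsection{Finite generation of cohomology}
We refer to \cite{EO} for finite tensor categories, and we write $\HH^*(\A,X)=\Ext^*_\A(\one,X)$. The algebra $\HH^*(\A,\one)$ is graded commutative. So $\A$ has finitely generated cohomology, or \emph{fgc} for short, exactly when each $\HH^*(\A,X)$ is a Noetherian $\HH^*(\A,\one)$-module. A finite dimensional quasi-Hopf algebra $H$ has fgc if $\Rep(H)$ does.

An exact tensor functor $\A\ra\B$ is \emph{surjective} if every object of $\B$ is a subquotient of an object in its image. An example is restriction along an injective morphism of finite dimensional quasi-Hopf algebras. Two finite tensor categories are \emph{Morita equivalent} if one is the dual of the other with respect to an indecomposable exact module category. In that case their Drinfeld centers are equivalent \cite{EO}. The next lemma is due to Negron and Plavnik.

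\begin{lemma}[\cite{NP}]\label{lemsurj}
Let $T:\A\ra\B$ be a surjective tensor functor between finite tensor categories. If $\A$ has fgc, then so does $\B$. In particular, if $\Z(\B)$ has fgc, then so does every finite tensor category Morita equivalent to $\B$.
\end{lemma}
\begin{proof}
The functor $T$ is exact and preserves projective objects \cite[Theorem 2.5]{EO}. If $T'$ is its right adjoint, we get $\HH^*(\B,Y)\cong\HH^*(\A,T'Y)$ as $\HH^*(\A,\one)$-modules. So $\HH^*(\B,Y)$ is Noetherian over $\HH^*(\A,\one)$, and hence over $\HH^*(\B,\one)$. For the last claim, use that the forgetful functor from the center is surjective \cite{EO}.
\end{proof}

\subsection{Twisted doubles}
Let $G$ be a finite group scheme, with coordinate algebra $\mO(G)$ and group algebra $kG=\mO(G)^*$. All formulas are written in terms of points with values in an arbitrary commutative $k$-algebra $R$. A point $g\in G(R)$ is a grouplike element of $kG\ot R$, denoted $u_g$, and a linear map on $kG$ is determined by its values on these elements. We put $x^g=g\inv xg$.

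An $n$-cochain on a group scheme is a morphism from its $n$-th power to $\Gm$. Cochains are always normalized, that is, equal to $1$ when an argument is $1$. A $3$-cochain $\omega$ is a cocycle if
\begin{equation}\label{cocycle}
\omega(a,b,c)\,\omega(a,bc,e)\,\omega(b,c,e)=\omega(ab,c,e)\,\omega(a,b,ce),
\end{equation}
and the coboundary of a $2$-cochain $\beta$ is
\[
d\beta(a,b,c)=\frac{\beta(b,c)\,\beta(a,bc)}{\beta(ab,c)\,\beta(a,b)}.
\]
We write $\Coh(G,\omega)$ for the representation category of the quasi-Hopf algebra $\mO(G)$ with associator $\omega\inv$. The opposite convention inverts $\omega$, which is immaterial below.

Let $\Sigma$ be a finite group scheme with a $3$-cocycle $\alpha$, a normal subgroup scheme $\Gamma$ and a subgroup scheme $G$. For $x,y\in\Gamma$ and $g,h\in G$ put
\begin{equation}\label{thetagamma}
\theta_x(g,h)=\frac{\alpha(x,g,h)\,\alpha(g,h,x^{gh})}{\alpha(g,x^g,h)},\qquad
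\gamma_g(x,y)=\frac{\alpha(x,y,g)\,\alpha(g,x^g,y^g)}{\alpha(x,g,y^g)}.
\end{equation}
We view $\theta(g,h)$ as a function on $\Gamma$, and $\gamma_g$ as a function on $\Gamma\times\Gamma$. Let $D^\alpha(\Gamma,G)$ be the space $\mO(\Gamma)\ot kG$ with the structure
\[
u_g\,f=(g\cdot f)\,u_g,\qquad u_gu_h=\theta(g,h)\,u_{gh},\qquad
\Delta(fu_g)=\Delta(f)\,\gamma_g\,(u_g\ot u_g),
\]
where $f\in\mO(\Gamma)$ and $(g\cdot f)(x)=f(x^g)$. The counit is $fu_g\mapsto f(1)$, and the associator is the restriction of $\alpha\inv$ to $\Gamma^3$. For $\Gamma=G=\Sigma$ this is the twisted double $D^\alpha(\Sigma)$, introduced for finite groups in \cite{DPR} and for cocommutative Hopf algebras in \cite{BP}. In general it is a quotient of the quasi-Hopf subalgebra $\mO(\Sigma)\ot kG$ of $D^\alpha(\Sigma)$. As an algebra it is a crossed product, hence a Galois extension of $\mO(\Gamma)$. We will use the tensor equivalence \cite{MajidQ,PvO}
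\begin{equation}\label{center}
\Rep(D^\omega(G))\simeq\Z(\Coh(G,\omega)).
\end{equation}

\subsection{Transmutation}
Put $\C=\Rep(G)$. If $G$ acts on a finite group scheme $\Gamma$ by automorphisms, then $k\Gamma$ is a Hopf algebra in $\C$. Its category of comodules in $\C$ is
\[
\GC=\Rep(\mO(\Gamma)\# kG)=\Rep(D^1(\Gamma,G)).
\]
For $\Gamma=G$ with the adjoint action, $k\Gamma$ is Majid's transmutation \cite{MajidT} of the triangular Hopf algebra $kG$, and $\GC$ is $\Z(\C)$. This is the cocommutative case of the description of the center used in \cite{DZ,ZZ}.

For any $\alpha$, the map $fu_g\mapsto f(1)u_g$ is a morphism from $D^\alpha(\Gamma,G)$ onto $kG$. It makes $\C$ a tensor subcategory of $\Rep(D^\alpha(\Gamma,G))$. As in \cite{DZ}, a tensor functor between two such categories is \emph{trivializable on $\C$} if its restriction to $\C$ is isomorphic, as a tensor functor, to the inclusion.

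\section{Twisted doubles versus Hopf algebras in $\Rep(G)$}

In this section we fix a finite group scheme $G$ and a $3$-cocycle $\omega$ on it, and we compare $\Rep(D^\omega(G))$ with the categories $\GC$. The reason for doing so is the following theorem of Negron.

\begin{proposition}[\cite{Negron}]\label{propnegron}
Every finite tensor category Morita equivalent to the representation category of a finite group scheme has fgc.
\end{proposition}

The category $\GC$ is Morita equivalent to $\Rep(\Gamma\rtimes G)$, since $\mO(\Gamma)\#kG$ is a split abelian extension. So $\GC$ has fgc; see also \cite{AN}.

We first record the effect of changing a cocycle by a coboundary. For the double of a finite group this goes back to \cite{DPR}.

\begin{lemma}\label{lemtwist}
Let $\Sigma$, $\Gamma$, $G$ and $\alpha$ be as in \eqref{thetagamma}, and let $\alpha'=\alpha\,d\beta$. There is a tensor equivalence $\Rep(D^\alpha(\Gamma,G))\ra\Rep(D^{\alpha'}(\Gamma,G))$ trivializable on $\C$.
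\end{lemma}
\begin{proof}
Put $\tau_x(g)=\beta(g,x^g)/\beta(x,g)$. Substitute $\alpha'$ in \eqref{thetagamma} and cancel, using $gx^g=xg$. This gives
\[
\theta'_x(g,h)=\theta_x(g,h)\,\frac{\tau_x(g)\,\tau_{x^g}(h)}{\tau_x(gh)},\qquad
\gamma'_g(x,y)=\gamma_g(x,y)\,\frac{\beta(x^g,y^g)}{\beta(x,y)}\,\frac{\tau_{xy}(g)}{\tau_x(g)\,\tau_y(g)}.
\]
By the first identity, $\varphi(fu_g)=f\,\tau(g)\,u_g$ defines an algebra isomorphism from $D^{\alpha'}(\Gamma,G)$ to $D^\alpha(\Gamma,G)$. Let $J\in\mO(\Gamma)\ot\mO(\Gamma)$ be the restriction of $\beta$. By the second identity,
\[
(\varphi\ot\varphi)\Delta'(w)=J\inv\,\Delta(\varphi(w))\,J
\]
for all $w$. The gauge transformation $\Delta\mapsto J\inv\Delta J$ multiplies the associator by $(d\beta)\inv$, and so turns $\alpha\inv$ into $\alpha'^{-1}$. Hence restriction along $\varphi$, with tensor structure given by $J$, is a tensor equivalence. It is the identity on $\C$ because $\tau_1(g)=1$ and $\beta(1,1)=1$.
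\end{proof}

\begin{lemma}\label{lemtorsion}
The cocycle $\omega$ is cohomologous to a cocycle with values in $\mu_N$, for some $N\geq1$.
\end{lemma}
\begin{proof}
Let $m$ be the order of $G(k)$. The restriction of $\omega^m$ to $G(k)$ is a coboundary, and $k^\times$ is divisible. So there is a $2$-cochain $\eta$ on $G(k)$ such that $(\omega/d\eta)^m=1$ on $G(k)^3$. Pull $\eta$ back along the projection of $G$ onto its component group $G(k)$, and replace $\omega$ by $\omega/d\eta$. Then $\omega^m-1$ vanishes at all $k$-points, so it is nilpotent. Thus $\omega^{mp^r}=1$ for large $r$.
\end{proof}

By these two lemmas we may assume from now on that $\omega^N=1$. Let $P=G\times G$, and consider the $3$-cocycle
\[
\nu(a,b,c)=\frac{\omega(a_1,b_1,c_1)}{\omega(a_2,b_2,c_2)}
\]
on $P$, where $a=(a_1,a_2)$ and so on. It is trivial on the diagonal. Our aim is to make it a coboundary on a cover of $P$ to which the diagonal lifts. For a commutative $k$-algebra $R$ put
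\[
\widetilde P(R)=\{(f,a)\mid a\in P(R),\ f\in\mO(P)\ot R,\ f^N=1,\ f(1)=1\}.
\]
Since $\mO(P)$ is finite dimensional, $\widetilde P$ is an affine scheme of finite type. Define
\begin{equation}\label{product}
(f,a)(f',b)=\Big(x\mapsto\frac{f(x)\,f'(xa)\,\nu(x,a,b)}{f'(a)},\ ab\Big),
\qquad
\beta\big((f,a),(f',b)\big)=f'(a),
\end{equation}
and let $\pi:\widetilde P\ra P$ be the projection.

\begin{lemma}\label{lemgroup}
With the product \eqref{product}, $\widetilde P$ is a group scheme and $\pi$ is a homomorphism. The kernel of $\pi$ is commutative and killed by $N$, and $d\beta=\pi^*\nu$.
\end{lemma}
\begin{proof}
The function in \eqref{product} takes the value $1$ at $x=1$, its $N$-th power is $1$, and $(1,1)$ is a unit. Let $U=(f,a)$, $V=(f',b)$ and $W=(f'',c)$. The first components of $(UV)W$ and $U(VW)$, evaluated at $x$, are
\[
\frac{f(x)f'(xa)f''(xab)}{f'(a)f''(ab)}
\quad\text{times}\quad
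\nu(x,a,b)\,\nu(x,ab,c)
\quad\text{and}\quad
\frac{\nu(xa,b,c)\,\nu(x,a,bc)}{\nu(a,b,c)}
\]
respectively. They agree by \eqref{cocycle}. Right multiplication by any element is visibly bijective, so $\widetilde P(R)$ is a group. On the kernel of $\pi$ the product is pointwise multiplication of functions. Finally,
\begin{gather*}
\beta(U,V)=f'(a),\qquad \beta(V,W)=f''(b),\qquad \beta(UV,W)=f''(ab),\\
\beta(U,VW)=f'(a)\,f''(ab)\,\nu(a,b,c)\,f''(b)\inv .
\end{gather*}
Hence $d\beta(U,V,W)=\nu(a,b,c)$. It is clear that $\beta$ is normalized.
\end{proof}

\begin{lemma}\label{lemlift}
For $g\in G$ put $f_g(x_1,x_2)=\omega(x_1x_2\inv,x_2,g)\inv$. Then $s(g)=(f_g,(g,g))$ defines a homomorphism $s:G\ra\widetilde P$.
\end{lemma}
\begin{proof}
We have $f_g^N=1$, and $f_h(g,g)=1$ for all $g,h$. So we must check that
\[
f_{gh}(x_1,x_2)=f_g(x_1,x_2)\,f_h(x_1g,x_2g)\,\frac{\omega(x_1,g,h)}{\omega(x_2,g,h)}.
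\]
With $t=x_1x_2\inv$ and $y=x_2$, this reads
\[
\omega(t,y,g)\,\omega(t,yg,h)\,\omega(y,g,h)=\omega(ty,g,h)\,\omega(t,y,gh),
\]
which is \eqref{cocycle}.
\end{proof}

The group scheme $\widetilde P$ usually has positive dimension. We cut it down with the Frobenius morphism, in the manner of Brion \cite{Brion}. Let $j:P\ra\widetilde P$ be the morphism of schemes $a\mapsto(1,a)$.

\begin{lemma}\label{lemfinite}
There is a finite subgroup scheme $\Sigma\subset\widetilde P$ through which both $j$ and $s$ factor.
\end{lemma}
\begin{proof}
Let $Y$ be the finite scheme $P\sqcup G$, mapped to $\widetilde P$ by $j$ and $s$. Let $\Pi\subset\widetilde P(k)$ be the subgroup generated by the image of $Y(k)$. Its intersection with $\ker\pi$ has finite index in $\Pi$, and so is finitely generated. This intersection is also abelian and killed by $N$. Hence $\Pi$ is finite.

The iterated relative Frobenius $\Fr^r:\widetilde P\ra\widetilde P^{(r)}$ is a finite homomorphism. Regard $\Fr^r(\Pi)$ as a reduced finite subgroup scheme of $\widetilde P^{(r)}$, and let $\Sigma$ be its scheme-theoretic preimage. It is a finite subgroup scheme of $\widetilde P$. For large $r$, the morphism $\Fr^r:Y\ra Y^{(r)}$ factors through the reduced subscheme of $Y^{(r)}$. By naturality of the Frobenius, the composite $Y\ra\widetilde P\ra\widetilde P^{(r)}$ then factors through $\Fr^r(\Pi)$. So $Y$ maps into $\Sigma$.
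\end{proof}

Let $p_1,p_2:\Sigma\ra G$ be the two components of $\pi$, and let $\Gamma=\ker p_2$. Since $p_1s=p_2s=\mathrm{id}$, we can identify $G$ with $s(G)$, and then $\Sigma=\Gamma\rtimes G$. The homomorphism $p_1:\Gamma\ra G$ is equivariant for conjugation by $G$. It has the scheme-theoretic section $g\mapsto j(g,1)$, so $p_1^*:\mO(G)\ra\mO(\Gamma)$ is injective. Dually, $k\Gamma\ra kG$ is a surjection of Hopf algebras in $\C$ onto the transmutation.

Now compare the two cocycles $p_1^*\omega$ and $p_2^*\omega$ on $\Sigma$. For the first, the functions \eqref{thetagamma} and the associator are pulled back from those of $D^\omega(G)$ along $p_1$. Hence
\begin{equation}\label{embedding}
D^\omega(G)\lra D^{p_1^*\omega}(\Gamma,G),\qquad fu_g\mapsto p_1^*(f)\,u_g,
\end{equation}
is an injective morphism of quasi-bialgebras, compatible with the projections onto $kG$. For the second, note that each factor in \eqref{thetagamma} has an argument in $\Gamma=\ker p_2$. So $\theta$, $\gamma$ and the associator are all trivial, and
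\[
D^{p_2^*\omega}(\Gamma,G)=\mO(\Gamma)\#kG .
\]
By Lemma \ref{lemgroup} we have $p_1^*\omega=p_2^*\omega\cdot d\beta$ on $\Sigma$. Thus Lemma \ref{lemtwist} gives a tensor equivalence from $\GC$ to $\Rep(D^{p_1^*\omega}(\Gamma,G))$, trivializable on $\C$. Composing it with restriction along \eqref{embedding}, we obtain the main result of this section.

\begin{theorem}\label{thmcover}
Let $G$ be a finite group scheme, $\C=\Rep(G)$, and $\omega$ a $3$-cocycle on $G$. There exist a finite group scheme $\Gamma$, on which $G$ acts by automorphisms, and a surjective tensor functor
\[
\GC\lra\Rep(D^\omega(G))
\]
which is trivializable on $\C$.
\end{theorem}

\section{The cohomology of an extension of Hopf algebras}

\subsection{Finite generation for abelian extensions}
The first application of Theorem \ref{thmcover} is now immediate.

\begin{theorem}\label{thmmain}
For every finite group scheme $G$ and every $3$-cocycle $\omega$ on $G$, the twisted double $D^\omega(G)$ has fgc. Every group scheme-theoretical category has fgc, and so does its Drinfeld center.
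\end{theorem}
\begin{proof}
The category $\GC$ of Theorem \ref{thmcover} has fgc by Proposition \ref{propnegron}. By Lemma \ref{lemsurj}, so does $D^\omega(G)$. If $\A$ is Morita equivalent to $\Coh(G,\omega)$, then $\Z(\A)\simeq\Rep(D^\omega(G))$ by \eqref{center}. Apply Lemma \ref{lemsurj} once more.
\end{proof}

The link with abelian extensions is provided by Schauenburg's form of the Kac exact sequence.

\begin{proposition}[\cite{Sch}]\label{propsch}
Let $H$ be an extension \eqref{abext}. The category of $\mO(F)$-bimodules in the category of finite dimensional $H$-comodules is tensor equivalent to $\Coh(E,\omega)$, where $kE$ is a double cross product of $kF$ and $kG$, and $\omega$ is a $3$-cocycle on $E$.
\end{proposition}

This bimodule category is the dual of $\Rep(H^*)$ with respect to the module category of $kG$-comodules. That module category is exact and indecomposable, because it comes from the surjective tensor functor induced by $H\ra kG$. So $\Rep(H^*)$ is group scheme-theoretical.

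\begin{corollary}\label{corabelian}
Let $H$ be a finite dimensional Hopf algebra over an arbitrary field which is an extension of a cocommutative Hopf algebra by a commutative one. Then $H$, $H^*$ and $D(H)$ have fgc. So do all Drinfeld twists and all cocycle deformations of $H$.
\end{corollary}
\begin{proof}
Cohomology commutes with field extension, and finite generation descends. So we may assume that the field is algebraically closed. In characteristic zero the kernel and the quotient are semisimple, hence so are all the Hopf algebras in the statement. In characteristic $p$, the category $\Rep(H^*)$ is group scheme-theoretical, and so is its dual $\Rep(H)$. Their common center is $\Rep(D(H))$. A twist does not change $\Rep(H)$, and a cocycle deformation does not change $\Rep(H^*)$. Now apply Theorem \ref{thmmain}.
\end{proof}

\subsection{Finite generation for central extensions}
Let $H$ be a finite dimensional Hopf algebra over $k$, let $K\subset H$ be a central Hopf subalgebra, and put $L=H/K^+H$. We will show that $H$ has fgc if $L$ does.

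We may assume that $K$ is local. Indeed, write $K=\mO(F)$, and let $e\in K$ be the idempotent of the identity component of $F$. Then $eH$ is the quotient of $H$ by the ideal generated by $\mO(\pi_0F)^+$, so it is a Hopf algebra. It contains $eK$ as a local central Hopf subalgebra with quotient $L$, and $\HH^*(H,M)=\HH^*(eH,eM)$. By the structure theorem for infinitesimal group schemes \cite[14.4]{Waterhouse}, we can therefore write
\[
K=S/I,\qquad S=k[t_1,\dots,t_n],\qquad I=(t_1^{q_1},\dots,t_n^{q_n}),\qquad \va(t_i)=0,
\]
with all $q_i\geq2$. By the K\"unneth formula, $\HH^*(K,k)$ is a finite module over the polynomial algebra $k[\xi_1,\dots,\xi_n]$, where $\xi_i$ is the standard generator of $\HH^2(k[t_i]/(t_i^{q_i}),k)$.

Let $C(H)$ be the differential graded algebra of normalized cochains $H^{\ot m}\ra k$, which computes $\HH^*(H,k)$. By inflation, $C(L)$ is a differential graded subalgebra of $C(H)$. Its elements of positive degree restrict to zero on $K$. We call $x\in C(H)$ \emph{transgressive} if $dx\in C(L)$. The construction in the next lemma imitates that of the Eisenbud operators \cite{Eisenbud}.

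\begin{lemma}\label{lemeisenbud}
For each $i$ there is a transgressive cochain $x_i\in C^2(H)$ whose restriction to $K$ represents $\xi_i$.
\end{lemma}
\begin{proof}
The $K$-module $H$ is free \cite{NZ}. As $K$ is local, it has a basis containing $1$. Let $\widetilde H$ be the free $S$-module on this basis. Lift the structure constants of $H$ to $S$. This gives an $S$-bilinear product on $\widetilde H$, which we may take to have unit $1$, but which need not be associative. Write $\va$ also for the composite $\widetilde H\ra H\ra k$.

Since $I/I^2$ is $K$-free on the $t_l^{q_l}$, there is a well defined linear map
\[
\lambda_i:I\widetilde H\lra k,\qquad \sum_l t_l^{q_l}h_l\mapsto\va(h_i).
\]
It satisfies $\lambda_i(hw)=\lambda_i(wh)=\va(h)\lambda_i(w)$ for $h\in\widetilde H$ and $w\in I\widetilde H$. Choose a $k$-linear section $\sigma:H\ra\widetilde H$ which sends each nonzero monomial of $K$ to the same monomial of $S$, and put
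\[
x_i(a,b)=\lambda_i\big(\sigma(a)\sigma(b)-\sigma(ab)\big).
\]
This is a normalized cochain, and its restriction to $K$ is the standard cocycle for $\xi_i$. Expanding both products gives
\[
dx_i(a,b,c)=\lambda_i\big(\sigma(a)(\sigma(b)\sigma(c))-(\sigma(a)\sigma(b))\sigma(c)\big).
\]
The associator of $\widetilde H$ is $S$-trilinear with values in $I\widetilde H$, and $\lambda_i$ kills $t_lI\widetilde H$ for all $l$. So $dx_i(a,b,c)$ depends only on the images of $a,b,c$ in $L$.
\end{proof}

Next we need a version of Kudo's transgression theorem. We use the following known structure. The cochains of a bialgebra form an operad with multiplication \cite{Menichi}, hence a homotopy G-algebra \cite{GV}. Consequently the bar construction $BC(H)$, with its usual differential and its deconcatenation coproduct, has an associative product making it a differential graded bialgebra \cite{GJ,Kadeishvili}. This product is natural for morphisms of Hopf algebras. We denote the cobar construction by $\Omega$, so that $\langle c_1|\cdots|c_l\rangle$ has degree $l+\sum\deg c_i$.

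\begin{lemma}\label{lemkudo}
Let $x\in C^{2m}(H)$ be transgressive, with $m\geq1$. There is a transgressive cochain $x'\in C^{2mp}(H)$ such that $x'|_K=(x|_K)^p$.
\end{lemma}
\begin{proof}
Let $T=k\langle a,b\rangle$ be the free differential graded bialgebra on primitive elements $a$ and $b=da$, of degrees $2m-1$ and $2m$. Give $a$ and $b$ weight $1$. The element $[x]\in BC(H)$ is primitive, so $a\mapsto[x]$ defines a morphism of differential graded bialgebras $T\ra BC(H)$. Apply $\Omega$ and compose with the counit $\Omega BC(H)\ra C(H)$. We get a morphism of differential graded algebras
\[
\kappa:\Omega T\lra C(H),\qquad \kappa\langle a\rangle=\pm x.
\]
The image of $b$ is $\pm[dx]\in BC(L)$. By naturality, $\kappa$ maps $\Omega(k[b])$ into $C(L)$, and its composite with restriction to $K$ factors through $\Omega(T/(b))$.

The element $b^p$ is a primitive cycle, so $\langle b^p\rangle$ is a cocycle of degree $2mp+1$. Each component of $T$ of positive weight is a tensor power of the acyclic complex $ka\oplus kb$. Filtering by cobar length, we see that $\Omega T$ is acyclic in positive weight. Hence $\langle b^p\rangle=dz$ for some $z$ of weight $p$ and degree $2mp$. In $\Omega(T/(b))$, a word of weight $p$ and length $l$ has degree $(2m-1)p+l$. So the image of $z$ there is $c\,\langle a\rangle^p$ for a scalar $c$. If $c\neq0$, then $x'=\pm c\inv\kappa(z)$ has the required properties.

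Suppose that $c=0$. Pass to the quotient differential graded bialgebra
\[
\Lambda=T/(a^2,\,ab-ba)=k[a]/(a^2)\ot k[b].
\]
Let $W\subset\Omega\Lambda$ be the subcomplex spanned by the words of weight $p$ which contain $b$ at least once. The image of $z$ lies in $W$, so $\langle b^p\rangle$ is a coboundary in $W$. Filter $W$ by the number of letters $b$. The associated graded differential is the cobar differential of the coalgebra $\Lambda$, whose cohomology is $k[\langle a\rangle]\ot\mathrm{Cotor}^{k[b]}(k,k)$.

The graded dual of $k[b]$ is a divided power algebra. Up to weight $p$ it agrees with $k[e_0,e_1]/(e_0^p)$, where $e_0$ has weight $1$ and $e_1$ has weight $p$. So in weights $1,\dots,p$ the space $\mathrm{Cotor}^{k[b]}(k,k)$ has a basis consisting of $\langle b\rangle$, $\langle b^p\rangle$, and one class of weight $p$ and length $2$. The first page of the spectral sequence of $W$ therefore has a basis consisting of $\langle a\rangle^{p-1}\langle b\rangle$ and $\langle b^p\rangle$ in degree $2mp+1$, and one class in degree $2mp+2$. It vanishes in degree $2mp$, so no differential hits $\langle b^p\rangle$. This is a contradiction.
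\end{proof}

Assume now that $L$ has fgc, and fix $i$. Start from $x^{(0)}=x_i$ and apply Lemma \ref{lemkudo} repeatedly. We obtain transgressive cochains $x^{(l)}$ of degree $2p^l$ whose restrictions to $K$ represent $\xi_i^{p^l}$. The elements $y^{(l)}=dx^{(l)}$ are cocycles of $C(L)$. The algebra $\HH^*(L,k)$ is Noetherian, so for some $r$ we can write
\[
y^{(r)}=\sum_{l<r}c_l\,y^{(l)}+dw,
\]
where $w\in C^{2p^r}(L)$ and $c_l\in C(L)$ is a cocycle of degree $2(p^r-p^l)$. Then
\[
x^{(r)}-\sum_{l<r}c_l\,x^{(l)}-w
\]
is a cocycle of $C(H)$. Since $w$ and the $c_l$ restrict to zero on $K$, its class $\zeta_i\in\HH^*(H,k)$ restricts to $\xi_i^{p^r}$.

We finish with the argument of Evens \cite{Evens}. Let $A=\HH^*(L,k)[X_1,\dots,X_n]$, a finitely generated Noetherian algebra. It maps to $\HH^*(H,k)$ by inflation and $X_i\mapsto\zeta_i$. Let $M$ be a simple $H$-module. As $K$ is local and central, $K^+M=0$. Consider the Lyndon--Hochschild--Serre spectral sequence, with its multiplicative structure \cite[\S5]{GK}:
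\[
E_2=\HH^*(L,\HH^*(K,M))=\HH^*(L,M)\ot\HH^*(K,k)\ \Longrightarrow\ \HH^*(H,M).
\]
Here we have used that $L$ acts trivially on $\HH^*(K,k)$, because $K$ is central. This is a spectral sequence of $A$-modules, in which $X_i$ acts on $E_2$ through the restriction of $\zeta_i$, a power of $\xi_i$. So $E_2$ is a finitely generated $A$-module, and so is its subquotient $E_\infty$. The filtration on $\HH^*(H,M)$ is finite in each degree, hence $\HH^*(H,M)$ is a finitely generated $A$-module. By long exact sequences the same holds for every finite dimensional $M$. We have established our second main result.

\begin{theorem}\label{thmcentral}
Let $H$ be a finite dimensional Hopf algebra over $k$, and $K\subset H$ a central Hopf subalgebra. If $H/K^+H$ has fgc, then $H$ has fgc.
\end{theorem}

Theorems \ref{thmmain} and \ref{thmcentral} combine as follows.

\begin{corollary}\label{coriterated}
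Let $H=H_0\ra H_1\ra\cdots\ra H_r$ be a chain of finite dimensional Hopf algebras over $k$, in which each map is the quotient by a central Hopf subalgebra. If $\Rep(H_r)$ is group scheme-theoretical, for instance if $H_r$ is an abelian extension, then $H$ has fgc.
\end{corollary}

Recall that a Hopf algebra is \emph{connected} if its coradical is $k$.

\begin{corollary}\label{corlocal}
Every finite dimensional Hopf algebra $H$ over $k$ which is local and connected has fgc. This applies in particular if $H$ is graded by the nonnegative integers with $k$ in degree zero.
\end{corollary}
\begin{proof}
Suppose that $H\neq k$. Then $H$ has nonzero primitive elements, and $H^+$ is nilpotent. Choose a nonzero primitive $y\in(H^+)^m$ with $m$ as large as possible. We show that $y$ commutes with every $h\in H^+$, by induction along the coradical filtration. We can write
\[
\Delta(h)=h\ot1+1\ot h+\sum h'\ot h'',
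\]
where the $h'$ and $h''$ have lower filtration degree and so commute with $y$. It follows that $hy-yh$ is primitive. It lies in $(H^+)^{m+1}$, so it is zero. Thus $y$ generates a central Hopf subalgebra different from $k$. The quotient of $H$ by it is local and connected, and has smaller dimension. We conclude by Theorem \ref{thmcentral} and induction on the dimension.
\end{proof}

\begin{remark}
Theorems \ref{thmmain} and \ref{thmcentral} settle the extension problem for a commutative kernel in two cases: when the quotient is cocommutative, and when the kernel is central. We have not settled it for an arbitrary normal commutative Hopf subalgebra. The proof of Theorem \ref{thmcover} uses that the twisting is a class with commutative coefficients, which can be killed on a cover. The proof of Theorem \ref{thmcentral} uses centrality in Lemma \ref{lemeisenbud}, and positive characteristic in Lemma \ref{lemkudo}. Unlike Theorem \ref{thmmain}, it does not depend on \cite{FS} or \cite{Negron}.
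\end{remark}

\end{document}
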